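# A Critical Fraction for the Phase-Singularity Route to Partial Incoherence in Coupled Oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

Thomé, Murakami, Schöhs and Krischer found, in an experiment and in simulations, that a population with bimodal amplitudes can lose frequency coherence through localized Hopf bifurcations followed by phase singularities. We prove that this route occurs in their Stuart–Landau model when the nonlinear frequency pulling is strong, and we determine when it is stable. The two thresholds of each oscillator obey $(1-K_{\rm ps})/(1-K_{\rm HB})\to3/2$, and the new frequencies have a closed form. Stability is governed by an explicit critical fraction $p_c$ of low-amplitude oscillators. Below $p_c$, large finite populations follow the predicted states for long times. Above $p_c$, a collective instability destroys these states in logarithmic time. For a small fraction, independent of the population size, partial incoherence persists for all time.

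## 1 Introduction

In phase models, an oscillator leaves a synchronized group by slipping along a fixed circle [2]. With a variable amplitude there is a second possibility. The oscillator first develops a bounded modulation, and it begins to drift only when its orbit crosses the origin. This two-stage process is classical for one forced oscillator [3] and for two coupled ones [4,5].

Large populations are less well understood, because they generate their own forcing. Matthews, Mirollo and Strogatz [6] described collective instabilities of locked Stuart–Landau populations. Wang and Garnier [7] distinguished locked, modulated and drifting oscillators in the absence of frequency pulling, and left the stability of the resulting states open. The recent exact reductions of Tokunaga [8] require other forms of coupling than the one considered here.

Thomé et al. [1] identified the two-stage process as a route to partial incoherence, both in silicon electrodissolution and in simulations of 5000 Stuart–Landau oscillators. Their thresholds are numerical, and their spectral stability calculation concerns the locked state. They also report a discrepancy: the low-amplitude group is a majority in the experiment but a minority in the simulations.

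Here we prove the route in the limit of strong frequency pulling, and we find that the size of the low-amplitude group decides whether it is stable. Section 2 states the results, Section 3 discusses their scope, and Section 4 collects conventions and standard tools. The proofs are in the Supplementary Information.

## 2 Results

**Model and stationary states.** The model of [1] is

$$\dot W_k=(1+i\omega_k)W_k-(1+iC_2)|W_k|^2W_k+\kappa(\langle W\rangle-W_k),\qquad \kappa=K(1+iC_1),\tag{1}$$

where $\langle\cdot\rangle$ is the mean over $k=1,\dots,N$. As in [1], we take $C_1,C_2<0$. Complex conjugation covers $C_1,C_2>0$. We fix $C_1$ and $\alpha_+>3(1+C_1^2)$, and write

$$C_2=-1/\varepsilon,\qquad K=1-\varepsilon^2\alpha,\qquad 0\le\alpha\le\alpha_+ .$$

A fraction $p\in[0,1)$ of the oscillators forms the *low* group. Its frequencies have a $C^\infty$, log-concave density $g$ whose support is a compact interval $\mathcal I$. The frequencies of the *high* group have an arbitrary law $g_h$ on $\mathcal I$. The two laws may coincide.

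In the frame $z_k=W_ke^{-i\Omega t}$, each oscillator obeys

$$\dot z=\big[1-K-i(\Omega'-\omega)\big]z-(1+iC_2)|z|^2z+F,\qquad \Omega'=\Omega+KC_1,\tag{2}$$

with $F=\kappa\langle z\rangle$. A *stationary state* consists of constants $\Omega$ and $F>0$ and an attractor of (2) for each group and each $\omega$. Phases on cycles are uniformly distributed, and the resulting mean $Z$ must satisfy $F=\kappa Z$. These are exact solutions of the infinite population.

**The two cascades.** Let $q$ be the winding number of a cycle about the origin and $\omega_{\rm H}$ its angular frequency. The oscillator then has mean frequency $\Omega+q\omega_{\rm H}$ [1].

**Theorem 1.** *For small $\varepsilon$ there is a branch of stationary states, Lipschitz in $K$, with $\Omega=(1-p)|C_2|+O(1)$. High oscillators rest at amplitude $\sqrt{1-p}+O(\varepsilon)$, and low oscillators have amplitude $O(\varepsilon)$. There are thresholds $K_{\rm ps}(\omega)<K_{\rm HB}(\omega)<1$ such that a low oscillator of frequency $\omega$*

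1. *rests at an equilibrium for $K\ge K_{\rm HB}$, and undergoes a supercritical Hopf bifurcation at $K_{\rm HB}$, where $|z|^2=(1-K)/2$;*
2. *moves on a cycle with $q=0$ for $K_{\rm ps}<K<K_{\rm HB}$;*
3. *passes through the origin at $K_{\rm ps}$, and has $q=-1$ for $K<K_{\rm ps}$.*

*Both thresholds decrease strictly with $\omega$, so both cascades proceed in order of increasing equilibrium amplitude. Moreover,*

$$1-K_{\rm HB}=\frac{2(1-p)(1+C_1^2)}{C_2^2}+O(\varepsilon^3),\qquad \frac{1-K_{\rm ps}}{1-K_{\rm HB}}=\frac32+O(\varepsilon^2).\tag{3}$$

*On every cycle, $\Omega-\omega_{\rm H}$ increases strictly with $\omega$, and*

$$\Omega-\omega_{\rm H}=\omega-KC_1-C_2(1-K)+O(\varepsilon^3).\tag{4}$$

Thus the drifting oscillators form a dispersed frequency branch, separated from the locked group by a gap $(1-p)|C_2|+O(1)$.

**The critical fraction.** Let $\mathcal Hg(y)=\pi^{-1}\,{\rm p.v.}\!\int g(\omega)(y-\omega)^{-1}d\omega$. The equation $\mathcal Hg(y)=C_1g(y)$ has exactly one solution $y_*$ (Section S4). Define

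$$p_c=\frac{1}{\pi(1+C_1^2)\,g(y_*)}.\tag{5}$$

To form a finite population, draw the group, frequency and cycle phase of each oscillator independently from the stationary state. Let $z_k^0(t)$ be the corresponding solution of (2) with constant $F$. We compare it with the solution $z_k(t)$ of the fully coupled system (1).

**Theorem 2.** *Let $0<p<1$ and $p\ne p_c$. There are constants $M$ and $C$ such that, for small $\varepsilon$, every $\alpha\in[0,\alpha_+]$ and all $N,\delta$ with $N^{-2/5}\le\delta\le\varepsilon^M$, the following holds with probability at least $1-1/N$.*

*(a) If $p<p_c$, every solution with $\max_k|z_k(0)-z_k^0(0)|\le\delta$ satisfies*

$$\max_k|z_k(t)-z_k^0(t)|\le\delta^{3/5}\qquad\text{for }0\le t\le T=\delta^{-1/6}.$$

*If $K=K_{\rm HB}(\omega)$ for some $\omega$ in the interior of $\mathcal I$, then $T$ is replaced by $\min\{\delta^{-1/6},e^{\sqrt{|C_2|}}\}$.*

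*(b) If $p>p_c$, some solution with $\max_k|z_k(0)-z_k^0(0)|\le\delta$ reaches $|\langle z\rangle-Z|\ge\varepsilon^{M/3}$ at a time $t\le C\log(1/\delta)$.*

For $\delta=N^{-2/5}$, part (a) controls every oscillator to accuracy $N^{-6/25}$ up to time $N^{1/15}$, subject to the cap inside the Hopf cascade. The mean field stays unmodulated to the same accuracy, so the modulations are localized in the nonlinear dynamics too.

If the attractor of oscillator $k$ stays farther than $2\delta^{3/5}$ from the origin, its phase differs from that of $z_k^0$ by less than $\pi/6$. Its mean frequency over $[0,T]$ is therefore $\Omega+q\omega_{\rm H}+O(1/T)$.

In part (b), the mean field itself departs by an amount independent of $N$. This occurs at every $K$ in the range, even before the first localized Hopf bifurcation.

**Permanent partial incoherence.** For a small low group, neither randomness nor a time limit is needed.

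**Theorem 3.** *Fix a small $\varepsilon$ and $\delta>0$. There is $p_0>0$ with the following property. Take any $N$, any frequencies in $\mathcal I$, any $\alpha\in[0,\alpha_+]$, and any low group of at most $p_0N$ oscillators. Consider the state of Theorem 1 with $p=0$ and with $g_h$ the empirical law of the high group. For a nonempty open set of initial conditions there is a phase $\Theta(t)$, with $|\dot\Theta|\le\delta$, such that each $W_ke^{-i\Omega t-i\Theta}$ stays within $\delta$ of its attractor for all $t\ge0$.*

*Among the oscillators whose attractors are farther than $\delta$ from the origin, those at equilibria or with $q=0$ keep bounded phase differences forever. Those with $q=-1$ fall behind at the long-time rate $\omega_{\rm H}+O_\varepsilon(\delta)$.*

## 3 Discussion

The threshold $p_c$ has a simple origin. A low oscillator carries a forced component at frequency $\Omega$ and a free component near its own frequency. The high group barely responds at the free frequencies. The free components therefore interact with effective coupling $p\kappa$, and they become collectively unstable when this coupling overcomes their frequency spread.

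This suggests an explanation for the discrepancy reported in [1]. For a Gaussian of width $\sigma$, viewed as a limit of smooth cutoffs, (5) becomes

$$p_c=\sqrt{\frac2\pi}\,\frac{\sigma e^{x^2}}{1+C_1^2},\qquad \operatorname{erfi}x=C_1 .$$

The values $\sigma=0.3$ and $C_1=-1/2$ of [1] give $p_c\approx0.23$, which excludes a low-amplitude majority at strong pulling. Since $p_c$ is proportional to the width of $g$, broader heterogeneity permits such a majority, as seen in the experiment.

The data published in [1] for $C_2=-7$ allow two checks without fitting:

- The oscillator in their Fig. 3 reaches the origin at $K\approx0.948$. Equation (3) then gives $K_{\rm HB}\approx0.965$, inside their bracket $(0.955,0.970)$.
- Between $K=0.955$ and $K=0.88$, Eq. (4) predicts that $\Omega-\omega_{\rm H}$ rises by $0.49$. Their table of FFT values gives $0.51$, assuming that both rows refer to one oscillator.

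These are consistency checks only. Our theorems require bounded frequencies and sufficiently large $|C_2|$, and we have not shown that $|C_2|=7$ suffices. They concern each fixed $K$ rather than a time-dependent sweep. For general $p<p_c$, the finite-population statement covers long but finite times.

Several ingredients are known. The leading-order cycle radius in Section S1 is the classical averaging result for a forced oscillator [3]. The limiting dispersion relation is that of the Kuramoto–Sakaguchi model [2,9], and we analyze it by Penrose's method [10]. Polynomial stability times and logarithmic instability times for mean-field particle systems go back to Caglioti and Rousset [11] and to Han-Kwan and Nguyen [12]. The new results are the self-consistent cascades with error bounds, the reduction of their full stability problem to (5), and the resulting statements for finite populations.

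## 4 Methods

*Constants.* The constants $C$, and those in $O(\cdot)$, may depend on $C_1,\alpha_+,p,g$, but not on $\varepsilon,\alpha,g_h,N$. The letter $\Lambda$ denotes a fixed power of $1/\varepsilon$, independent of $M$, which may change from line to line. We write $p_h=1-p$, and $\langle\cdot\rangle_\theta$ for the mean over a period.

*Linear equations.* We identify $\mathbb C$ with $\mathbb R^2$. Thus $x+iy$ is the vector $(x,y)$, and complex coefficients act as real $2\times2$ matrices. Components become complex when we insert $e^{\lambda t}$. In the coordinates $(h,\bar h)$, multiplication by $\kappa$ is ${\rm diag}(\kappa,\bar\kappa)$.

*Volterra estimate.* Let $\mathcal K$ be a bounded kernel with Laplace transform $\chi$. Suppose $\|(1-\kappa\chi(\lambda))^{-1}\|\le A$ for ${\rm Re}\,\lambda\ge\gamma>0$. By causality and Plancherel's theorem, $h=\kappa\mathcal K*h+f$ implies

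$$\|e^{-\gamma t}h\|_{L^2(0,t_1)}\le A\,\|e^{-\gamma t}f\|_{L^2(0,t_1)}\qquad\text{for all }t_1>0.\tag{6}$$

*Hoeffding's inequality* [13]. The mean of $N$ independent real variables bounded by $\Lambda$ deviates from its expectation by more than $x$ with probability at most $2e^{-Nx^2/2\Lambda^2}$.

# Supplementary Information

## S1 One low-amplitude oscillator

Set $z=\varepsilon w$, $t=\varepsilon\tau$ and $d=\varepsilon(\Omega'-\omega)$. Equation (2) becomes

$$w'=-idw+F+ie_1|w|^2w+e_2(\alpha-|w|^2)w,\qquad e=(e_1,e_2)=(\varepsilon^2,\varepsilon^3).\tag{S1}$$

We treat $e_1,e_2$ as independent small parameters. Let $(d,F)$ range over a compact subset of $(0,\infty)^2$, put $r=F/d$, and work in a fixed large disc. All functions in this section are analytic, so the error bounds also hold for their derivatives.

**Return map.** The unique equilibrium is $w_*=-ir+O(\varepsilon^2)$. For $u=w-w_*$,

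$$u'=(e_2\alpha-id)u+(ie_1-e_2)\mathcal N,\qquad \mathcal N=2|w_*|^2u+w_*^2\bar u+2w_*|u|^2+\bar w_*u^2+|u|^2u .$$

The angle of $u$ decreases at rate $d+O(\varepsilon^2)$. Let $\rho$ be the signed distance from $w_*$ along the line through $w_*$ and $0$, so that the origin is at $\rho=|w_*|$. The full-turn return map $\Pi(\rho)$ is analytic and fixes $\rho=0$.

For $e_2=0$, the flow conserves the strictly convex function $d|w|^2-\frac12e_1|w|^4+2F\,{\rm Im}\,w$, so $\Pi$ is the identity. Hence $\Pi(\rho)-\rho=e_2\rho\,\mathcal M$ with $\mathcal M$ analytic. The mean of $\mathcal N/u$ over $|u|=\rho$ is $2|w_*|^2+\rho^2$, which gives

$$\mathcal M=\frac{2\pi}{d}(\alpha-2r^2-\rho^2)+O(\varepsilon^2).$$

Therefore $\mathcal M$ has the sign of $\alpha-A(\rho)$, for an analytic function $A=2r^2+\rho^2+O(\varepsilon^2)$.

Each small cycle meets the line at one positive and one negative value of $\rho$. So $A$ is not injective near $0$, and $A'(0)=0$. Since $A''>0$, the function $A$ increases for $\rho>0$.

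**Thresholds.** Put $\alpha_H=A(0)$. The equilibrium attracts for $\alpha\le\alpha_H$. For $\alpha>\alpha_H$ there is exactly one cycle, and it is attracting and clockwise. The divergence of (S1) is $e_2(2\alpha-4|w|^2)$, so the Hopf point satisfies $\alpha=2|w_*|^2$.

The cycle passes through the origin when $\alpha=A(|w_*|)$. This equation has a unique solution $\alpha_S$, and the cycle encloses the origin exactly when $\alpha>\alpha_S$. We have

$$\alpha_H=2r^2+O(\varepsilon^2),\qquad \alpha_S=3r^2+O(\varepsilon^2).\tag{S2}$$

**The cycle.** Use the analytic coordinate $\varrho={\rm sgn}(\rho)\sqrt{A(\rho)-A(0)}$, so that $\varrho^2=\alpha-\alpha_H$. The cycle is the convex curve

$$\Gamma(\theta)=w_*+\varrho\,U(\theta),\qquad U=e^{-i\theta}+O(\varepsilon^2),\qquad \theta'=\varpi .$$

Averaging $u'/u$ over one period gives

$$\varpi=d-e_1(2r^2+\varrho^2)+O(\varepsilon^4)=d-\varepsilon^2\alpha+O(\varepsilon^4).\tag{S3}$$

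The values $\pm\varrho$ describe the same cycle. Any analytic quantity that depends only on the cycle is thus even in $\varrho$. It is therefore analytic in $(\alpha,d,F,e)$ up to and including $\alpha=\alpha_H$. We call this the *parity property*.

In particular, the time average $w_{\rm av}$ over the attractor is continuous and piecewise analytic, hence Lipschitz. It equals $-ir+O(\varepsilon^2)$.

## S2 Self-consistency: proof of Theorem 1

Write a high equilibrium as $z_\omega=F/m$, with $m=m_1+im_2$ and $R=|z_\omega|$. Equation (2) is then equivalent to

$$R^2=d-\varepsilon m_2,\qquad m_1=R^2-\varepsilon^2\alpha,\qquad R^2|m|^2=F^2 .$$

At $\varepsilon=0$, one solution is $m=d-i\sqrt{F^2/d-d^2}$. It equals $m_0=p_h(1+iC_1)$ at $(d,F)=(p_h,F_0)$, where $F_0^2=p_h^3(1+C_1^2)$. Since $C_1\neq0$, it continues analytically to small $\varepsilon$, and $(d,F)\mapsto m$ is a local diffeomorphism. These equilibria are attracting, as shown in Section S4.

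Put $s=\varepsilon\Omega$, so that $d=s-\varepsilon(\omega-KC_1)$. The condition $F=\kappa Z$ reads

$$1=\kappa p_h\int\frac{dg_h}{m}+\frac{\varepsilon\kappa p}{F}\int w_{\rm av}\,g\,d\omega .\tag{S4}$$

At $\varepsilon=0$ this is $m(s,F)=m_0$, which has a nondegenerate root. The perturbation is $O(\varepsilon)$ in the Lipschitz norm in $(s,F,\alpha)$.

The contraction principle gives a locally unique solution $(s,F)=(p_h,F_0)+O(\varepsilon)$, with Lipschitz constant $O(\varepsilon)$ in $\alpha$. Because $w_{\rm av}=-iF/d+O(\varepsilon^2)$, Eq. (S4) is independent of $\alpha$ up to $O(\varepsilon^2)$. Hence $s$ and $F$ vary by only $O(\varepsilon^2)$ along the branch.

The thresholds solve $\alpha=\alpha_H(d,F)$ and $\alpha=\alpha_S(d,F)$ along the branch. Both right-hand sides are $O(\varepsilon)$-Lipschitz in $\alpha$ and strictly increasing in $\omega$. Each equation therefore has a unique solution, which increases strictly with $\omega$. The amplitude $|w_*|$ also increases with $\omega$.

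Now $r^2=p_h(1+C_1^2)+O(\varepsilon)$, and $r$ changes by $O(\varepsilon^2)$ between the two thresholds. So (S2) gives (3). Finally, $\omega_{\rm H}=\varpi/\varepsilon$, and (S3) gives (4) and its monotonicity. ∎

## S3 Linear response of the low group

Add an input $e^{\lambda t}G(\theta(t))$, with ${\rm Re}\,\lambda>0$, to the linearization of (2) along a low attractor. Take the solution that vanishes as $t\to-\infty$, and average it over phase and frequency. We write the result as $e^{\lambda t}\chi_l[G]$.

For the free equation $\dot z=-i(\Omega'-\omega)z+h$, the corresponding response is

$$X_0(\lambda)={\rm diag}\Big(\chi_0(\lambda+i\Omega'),\ \overline{\chi_0(\bar\lambda+i\Omega')}\Big),\qquad \chi_0(\lambda)=\int\frac{g(\omega)\,d\omega}{\lambda-i\omega}.$$

Since $g$ is smooth and compactly supported, $\chi_0$ is Lipschitz on ${\rm Re}\,\lambda\ge0$ and satisfies $|\chi_0|\le C/(1+|\lambda|)$.

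At most one frequency in $\mathcal I$ is at its Hopf point. We call it the *edge*. For $T\ge3$, set $L=\log T$ if there is an edge in the interior of $\mathcal I$, and $L=1$ otherwise.

**Lemma 1.** *For ${\rm Re}\,\lambda\ge1/T$ and constant $h$,*

$$\chi_l[h]=X_0h+O(\varepsilon L)|h|,\qquad |\chi_l[iw]|\le C(\|X_0\|+\varepsilon L).$$

*Proof.* **Step 1: Floquet form.** The vector $U_\theta$ solves the variational equation of (S1). In the frame $V=[iU_\theta,U_\theta]$, that equation therefore has the matrix $\left(\begin{smallmatrix}a_1&0\\a_2&0\end{smallmatrix}\right)$, with $a_j(\theta)=O(\varepsilon^2)$. Put $\ell=-\langle a_1\rangle_\theta$, and solve

$$\varpi\,\partial_\theta f_1=(a_1+\ell)f_1,\qquad \varpi\,\partial_\theta f_2-\ell f_2=a_2f_1-b,\qquad b=\langle a_2f_1\rangle_\theta,$$

with $\langle\log f_1\rangle_\theta=\langle f_2\rangle_\theta=0$. Then $f_1-1$ and $f_2$ are $O(\varepsilon^2)$. In the frame $P=V\left(\begin{smallmatrix}f_1&0\\f_2&1\end{smallmatrix}\right)$, the matrix is the constant $B=\left(\begin{smallmatrix}-\ell&0\\b&0\end{smallmatrix}\right)$.

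At $\varrho=0$ the monodromy is the identity, so $\ell=b=0$. Liouville's formula gives $\ell=e_2\langle4|\Gamma|^2-2\alpha\rangle_\theta$. We now return to the time $t$, which divides all rates by $\varepsilon$. The parity property yields

$$\ell=2\varepsilon^2\varrho^2(1+O(\varepsilon^2)),\qquad b=O(\varepsilon\varrho^2).\tag{S5}$$

The propagator is $P(\theta+\omega_{\rm H}t)e^{Bt}P(\theta)^{-1}$. By (S5), it is bounded by $C/\varepsilon$ for $t\ge0$.

At a low equilibrium, let $-\ell\pm i\omega_{\rm H}$ be the eigenvalues. The propagator has the same form, with $B=-\ell\cdot{\rm Id}$ and $0\le\ell=O(\varepsilon^2)$. Here $P$ contains only first harmonics and is again $O(\varepsilon^2)$-close to $[e^{-i\theta},-ie^{-i\theta}]$.

Let $P_n$ and $Q_n$ be the Fourier coefficients of $P$ and $P^{-1}G$. Then

$$\chi_l[G]=\sum_n\int g\;P_n(\lambda-in\omega_{\rm H}-B)^{-1}Q_{-n}\,d\omega .\tag{S6}$$

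The coefficients of the resolvent entries in (S6) do not depend on the phase origin or on the sign of $\varrho$. By parity, they are smooth in $\omega$ on each side of the edge, up to the edge. They decay rapidly in $n$, uniformly with their derivatives.

**Step 2: the term $n=0$.** This term occurs only on cycles. The second column of $P$ is $U_\theta$, which has zero mean. The term therefore equals

$$\frac{\langle P^{(1)}\rangle_\theta\,\langle(P^{-1}G)_1\rangle_\theta}{\lambda+\ell},$$

where $P^{(1)}$ is the first column.

Both means vanish at $\varrho=0$, where $P(\theta+\pi)=-P(\theta)$ and $G$ is constant. Both also vanish at $e=0$, because there $G$ is either constant or equal to $i\Gamma=r-\varrho U_\theta$. Each mean is thus $O(\varepsilon^2\varrho)$. By (S5), the term is $O(\varepsilon^2)$.

**Step 3: two integral bounds.** Work on one side of the edge, with $n\ne0$. Suppose that ${\rm Re}\,\mu(\omega)\le0$, that $|{\rm Im}\,\mu'|\ge|n|/2$, and that the first three derivatives of $\mu$ are $O(|n|)$. Let $f$ be $g$ times a smooth function. Then

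$$\Big|\int\frac{f\,d\omega}{\lambda-\mu}\Big|\le CL\|f\|_{C^1},\qquad \Big|\int\frac{f\,d\omega}{(\lambda-\mu)^2}\Big|\le CL\|f\|_{C^2},\tag{S7}$$

where the second bound requires $f$ to vanish at the edge.

The first bound is immediate if $|\lambda-\mu|\ge1$ throughout. Otherwise $1/T\le|\lambda-\mu|\le C|n|$, and we integrate by parts against $\log(\lambda-\mu)$. This logarithm has $L^1$ norm $O(\log2|n|)$. The only boundary term is at the edge, and it is $O(L)\|f\|_\infty$. The second bound reduces to the first after one integration by parts, which has no boundary terms.

**Step 4: the terms $n\neq0$.** The off-diagonal entry of the resolvent is

$$b\int_0^1(\lambda-in\omega_{\rm H}+u\ell)^{-2}du .$$

Here $b$ is $O(\varepsilon)$ with its derivatives and vanishes at the edge. By (S7), these entries contribute $O(\varepsilon L)$.

In the diagonal entries, replace the coefficients by their values at $e=0$. For $G=iw$, also replace $r$ by $F/s$. By (S7), this costs $O(\varepsilon L)$. Only $n=\pm1$ remain, with constant coefficients, and the input $iw$ acts as the constant input $F/s$.

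It remains to replace each exponent $\mu$ by $\mu_0=\pm i(\Omega'-\omega)$. The difference $\mu-\mu_0$ is $O(\varepsilon)$ with its derivatives. At the edge it is continuous and purely imaginary. Write it as $i\epsilon_0+\mu_1$, with $\epsilon_0$ a real constant and $\mu_1=0$ at the edge. Then

$$\int\frac{g\,d\omega}{\lambda-\mu}-\int\frac{g\,d\omega}{\lambda-\mu_0-i\epsilon_0}=\int_0^1\!\!\int\frac{g\,\mu_1\,d\omega}{(\lambda-\mu_0-i\epsilon_0-u\mu_1)^2}\,du=O(\varepsilon L).$$

Removing $\epsilon_0$ costs $O(\varepsilon)$, because $\chi_0$ is Lipschitz. What remains is the free response $X_0$. ∎

## S4 The high group and the dispersion relation

Write the response of a high oscillator to $he^{\lambda t}$ as $z_\omega\zeta e^{\lambda t}$. Linearizing (2) gives

$$\lambda\zeta=-2(1-i/\varepsilon)R^2\,{\rm Re}\,\zeta-m\zeta+mh/F .$$

Recall that $R^2=p_h+O(\varepsilon)$ and $m=m_0+O(\varepsilon)$. In the coordinates $(\varepsilon^{-1/2}{\rm Re}\,\zeta,\,{\rm Im}\,\zeta)$, the homogeneous matrix is $J+O(\sqrt\varepsilon)$, where

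$$J=p_h\begin{pmatrix}-3&C_1\varepsilon^{-1/2}\\2\varepsilon^{-1/2}&-1\end{pmatrix}.$$

The off-diagonal part of $J$ is skew for the inner product with weights $(2,|C_1|)$. So the high equilibria are attracting, their propagators are bounded by $C\varepsilon^{-1/2}$, and $\|(\lambda-J)^{-1}\|\le C$ for ${\rm Re}\,\lambda\ge0$.

Let $\chi(\lambda)h=p_h\int z_\omega\zeta\,dg_h+p\chi_l[h]$ be the response of the whole population. To remove the common rotation, define

$$\Theta=\int{\rm Im}\,\zeta\,dg_h,\qquad \vartheta=\lambda\Theta,\qquad \xi=\zeta-i\Theta,\qquad \eta=h/F-i\Theta,\qquad \beta=\eta-\int\frac{p_h\kappa}{m}\,\xi\,dg_h .$$

With $\xi=x+iy$, we have $\int y\,dg_h=0$ and

$$\lambda\xi=-2(1-i/\varepsilon)R^2x-m(\xi-\eta)-i\vartheta .\tag{S8}$$

**Lemma 2.** *For ${\rm Re}\,\lambda\ge0$,*

$$|\eta-\beta|+\varepsilon|\vartheta|\le C\Big(\varepsilon+\frac1{1+|\lambda|}\Big)|\beta| .$$

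*Proof.* Put $x_0=\int x\,dg_h$ and $X=\varepsilon^{-1/2}(x-x_0)$. Let

$$S=|x_0|+|\beta|+\sup_\omega(|X|+|y|).$$

Since $p_h\kappa/m=1+O(\varepsilon)$, we have $\eta=x_0+\beta+O(\varepsilon S)$. Averaging the two components of (S8) gives

$$(\lambda+2p_h)x_0=O(|\beta|+\varepsilon S),\qquad \vartheta=2p_hx_0/\varepsilon+O(S).$$

Subtracting the averaged equations from (S8) gives

$$(\lambda-J)(X,y)^{\sf T}=O(|x_0|+\sqrt\varepsilon\,S).$$

Hence $S\le C|\beta|+C\sqrt\varepsilon\,S$, and so $S\le C|\beta|$. It follows that $|x_0|\le C|\beta|/(1+|\lambda|)$, which proves the claim. ∎

For ${\rm Re}\,\lambda>0$ we have $h=F(\eta+i\vartheta/\lambda)$. Lemma 2 then shows that the analytic $2\times2$ matrix $\mathcal B(\lambda):h\mapsto\beta$ is invertible, with

$$\|\mathcal B^{-1}\|\le C\big(1+1/(\varepsilon|\lambda|)\big).$$

**Factorization.** By rotational symmetry, $iz(t)$ solves the linearized equation with input $iF$. Hence $\Theta e^{\lambda t}iz(t)$ solves it with input $e^{\lambda t}(iF\Theta+\vartheta\,iz)$. Averaging over the low group, whose mean is $z_l$, gives

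$$\chi_l[h]=F\chi_l[\eta]-\varepsilon\vartheta\,\chi_l[iw]+i\Theta z_l .$$

Now use $p_h\int z_\omega\,dg_h+pz_l=Z=F/\kappa$. The terms in $\Theta$ cancel, and

$$F^{-1}(1-\kappa\chi)h=\beta-p\kappa\chi_l[\eta]+\frac pZ\,\varepsilon\vartheta\,\chi_l[iw].$$

Since $\|X_0\|\le C/(1+\min_\pm|\lambda\pm i\Omega'|)$ and $\Omega'\asymp1/\varepsilon$, we have $\|X_0\|/(1+|\lambda|)=O(\varepsilon)$. Lemmas 1 and 2 therefore give, uniformly for ${\rm Re}\,\lambda\ge1/T$,

$$1-\kappa\chi(\lambda)=F\Big[{\rm diag}\Big(D(\lambda+i\Omega'),\,\overline{D(\bar\lambda+i\Omega')}\Big)+O(\varepsilon L)\Big]\mathcal B(\lambda),\tag{S9}$$

where $D(\lambda)=1-p(1+iC_1)\chi_0(\lambda)$.

**Lemma 3.** *If $p<p_c$, then $|D|$ is bounded away from zero on ${\rm Re}\,\lambda\ge0$. If $p>p_c$, then $D$ has a zero with ${\rm Re}\,\lambda>0$.*

*Proof.* On the imaginary axis, $\chi_0(iy)=\pi(g-i\mathcal Hg)(y)$. So $(1+iC_1)\chi_0(iy)$ is real exactly when $\mathcal Hg=C_1g$.

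Outside the interior of $\mathcal I$ this is impossible, because there $g=0\ne\mathcal Hg$. In the interior,

$$\frac{\mathcal Hg(y)}{g(y)}=\frac1\pi\int_0^\infty\frac{g(y-u)-g(y+u)}{u\,g(y)}\,du .$$

By log-concavity, the integrand is nondecreasing in $y$. The integral increases strictly, as one sees from those $u$ for which $y-u$ enters $\mathcal I$. It runs from $-\infty$ to $\infty$, so $y_*$ exists and is unique.

The closed curve $(1+iC_1)\chi_0(i\mathbb R)\cup\{0\}$ thus meets the real axis only at $0$ and $1/p_c$. By the argument principle, the number of zeros of $D$ in the right half-plane is constant for $p<p_c$ and for $p>p_c$. It is zero for small $p$. For large $p$, the expansion $\chi_0=1/\lambda+O(\lambda^{-2})$ gives a zero near $p(1+iC_1)$. Finally, $D\to1$ at infinity, which gives the lower bound. ∎

## S5 Finite populations: proof of Theorem 2

Let $\Phi_k(t,t')$ be the propagator along $z_k^0$. Its expectation is a kernel $\mathcal K(t-t')$ with Laplace transform $\chi$. By Sections S3 and S4, the functions $z_k^0$ and $\Phi_k$ and their time derivatives are bounded by $\Lambda$.

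Apply Hoeffding's inequality on a grid of mesh $1/N$. Since $N\ge\varepsilon^{-5M/2}$, for large $M$ we have, with probability at least $1-1/N$,

$$|\langle z^0(t)\rangle-Z|+\|\langle\Phi(t,t')\rangle-\mathcal K(t-t')\|\le N^{-9/20}\le\delta^{9/8}\tag{S10}$$

for all $-N\le t'\le t\le N$. The rest of the argument is deterministic.

Put $v_k=z_k-z_k^0$ and $h=\kappa(\langle z\rangle-Z)$. While $|v_k|\le1$,

$$v_k(t)=\Phi_k(t,0)v_k(0)+\int_0^t\Phi_k(t,t')\,[h+\mathcal Q_k](t')\,dt',\qquad |\mathcal Q_k|\le\Lambda|v_k|^2 .\tag{S11}$$

Averaging over $k$ gives $h=\kappa\mathcal K*h+f$, where

$$\frac f\kappa=\langle z^0\rangle-Z+\langle\Phi(t,0)v(0)\rangle+\int_0^t(\langle\Phi\rangle-\mathcal K)h\,dt'+\int_0^t\langle\Phi\mathcal Q\rangle\,dt'.$$

**Part (a).** The choice of $T$ ensures $\varepsilon L\le\sqrt\varepsilon$. By (S9) and Lemma 3, $\|(1-\kappa\chi)^{-1}\|\le\Lambda T$ for ${\rm Re}\,\lambda\ge1/T$.

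Suppose that $Y=\sup_{k,\,t\le t_1}|v_k(t)|\le\delta^{3/5}$ for some $t_1\le T$. Then $|h|\le C\delta^{3/5}$, and (S10) gives $|f|\le\Lambda(\delta+TY^2)$. By (6) with $\gamma=1/T$ and the Cauchy–Schwarz inequality,

$$\|h\|_{L^1(0,t_1)}\le\Lambda T^2(\delta+TY^2).$$

Inserting this in (S11) yields

$$Y\le\Lambda T^2(\delta+TY^2)\le\Lambda(\delta^{2/3}+\delta^{7/10})\le\tfrac12\delta^{3/5}$$

for large $M$. By continuity, the bound holds up to time $T$.

**Part (b).** Let $\gamma_0>0$ be the largest real part of a zero of $D$. Rouché's theorem, applied to (S9), gives $\lambda_*$ and a unit vector $h_*$ with $h_*=\kappa\chi(\lambda_*)h_*$. They satisfy

$$\gamma_*:={\rm Re}\,\lambda_*=\gamma_0+o(1),\qquad |{\rm Im}\,\lambda_*|=\Omega+O(1).$$

Set $\gamma=1.05\,\gamma_0$, so that $\gamma_*<\gamma<1.1\,\gamma_*$. By (S9), $\|(1-\kappa\chi)^{-1}\|\le\Lambda$ for ${\rm Re}\,\lambda\ge\gamma$.

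Let $h^1(t)$ be the real part of $h_*e^{\lambda_*t}$, and put

$$v_k^1(t)=\int_{-\infty}^t\Phi_k(t,t')h^1(t')\,dt'.$$

Then $|v_k^1|\le\Lambda e^{\gamma_*t}$. By (S10), $|\kappa\langle v^1\rangle-h^1|\le C\delta^{9/8}e^{\gamma_*t}$.

Choose $v_k(0)=av_k^1(0)$, with $a=\delta/\Lambda$ small enough that $|v_k(0)|\le\delta$. Write $\mathcal E(t)=ae^{\gamma_*t}$. The remainders $\tilde v_k=v_k-av_k^1$ and $\tilde h=h-ah^1$ satisfy (S11) with zero initial data and the same $\mathcal Q_k$. Moreover,

$$\tilde h=\kappa\langle\tilde v\rangle+\kappa(\langle z^0\rangle-Z)+a(\kappa\langle v^1\rangle-h^1).$$

Suppose that $\max_k|\tilde v_k|\le\varepsilon\mathcal E$ and $\mathcal E\le\varepsilon^{M/4}$ up to time $t$. Then $|\tilde h|\le C\varepsilon\mathcal E$. Also $\tilde h=\kappa\mathcal K*\tilde h+\tilde f$, with $|\tilde f|\le\Lambda(\delta^{9/8}+\mathcal E^2)$. Since $\gamma<2\gamma_*$, (6) and (S11) give

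$$|\tilde v_k(t)|\le\Lambda(\delta^{9/8}e^{\gamma t}+\mathcal E^2)\le\Lambda(\delta^{1/40}+\mathcal E)\,\mathcal E\le\tfrac12\varepsilon\mathcal E$$

for large $M$. The middle step uses $e^{\gamma t}\le(\mathcal E/a)^{11/10}$.

The assumption therefore persists until $\mathcal E=\varepsilon^{M/4}$, which happens by time $C\log(1/\delta)$. At some instant in the last oscillation period before that time, $|ah^1|\ge\mathcal E/2$. At that instant $|h|\ge\mathcal E/4$, and hence $|\langle z\rangle-Z|\ge\varepsilon^{M/3}$. ∎

## S6 Persistence for all time: proof of Theorem 3

In this section constants may depend on $\varepsilon$, but not on $N$.

**The high group.** Write

$$W_k=e^{i\Omega t+i\Theta}z_{\omega_k}(1+\xi_k),$$

where $\Theta$ is fixed by requiring $\sum{\rm Im}\,\xi_k=0$ over the high group. While all amplitudes stay bounded, the mean field differs from the mean of the high group by $O(p_0)$. In the supremum norm,

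$$\dot\xi=\mathcal A\xi+O(\|\xi\|^2+p_0),\qquad \dot\Theta=O(\|\xi\|+p_0),$$

where $\mathcal A$ is the operator defined by (S8) with $\beta=0$.

Add a source of norm at most $1$ to (S8). The proof of Lemma 2 then gives $S\le C+C\sqrt\varepsilon\,S$, with the second constant independent of $\varepsilon$. Hence $\|(\lambda-\mathcal A)^{-1}\|\le C$ for ${\rm Re}\,\lambda\ge0$.

Also $\|\mathcal A\|\le C$. The contour-integral formula for the exponential therefore gives $\|e^{t\mathcal A}\|\le Ce^{-t/C}$, uniformly in $N$. If $\|\xi(0)\|<p_0$ and $p_0$ is small, variation of constants yields $\|\xi\|+|\dot\Theta|\le Cp_0$.

**The low group.** In the same frame, each low oscillator obeys (2) with a perturbation of size $O(p_0)$. By Section S1, its attractor is asymptotically stable, including at the Hopf point. The attractor depends continuously on $(d,F,\alpha)$, which ranges over a compact set.

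An asymptotically stable compact invariant set has a smooth strict Lyapunov function [14]. At each parameter value, a sublevel set of this function gives a trapping neighborhood within distance $\delta/2$ of the attractor. It remains trapping under all sufficiently small perturbations of the vector field, including changes of the parameters. A finite cover of the parameter set gives a single $p_0$ that works for every oscillator.

Solutions that start in these neighborhoods stay in them. This keeps all amplitudes bounded and closes the estimate for the high group.

**Frequencies.** Consider an attractor farther than $\delta$ from the origin. If it is a point or a cycle with $q=0$, then by convexity its $\delta$-neighborhood lies in a half-plane that excludes the origin. The relative phase is therefore bounded.

If $q=-1$, the phase coordinate along the cycle advances at rate $\omega_{\rm H}+O(\delta+p_0)$, and each turn encircles the origin once. Taking $p_0\le\delta$ completes the proof. ∎
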